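\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\newtheorem*{defn}{Definition}
\allowdisplaybreaks

\title{Martingale Wasserstein inequality in any dimension\\ for non-degenerate martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the real line, Jourdain and Margheriti bounded the least value $\M_\rho^\rho$ of $\E|X-Y|^\rho$ over martingale couplings by a constant times the Wasserstein distance $\W_\rho$ times a centred moment. In dimension $d\ge2$ this bound is known to fail for every $\rho\in[1,2)$. We prove that, for $\rho>1$, degeneracy of the increments is the only obstruction. The inequality holds in every dimension when the marginals are joined by a martingale whose increments have aspect ratio at most $\kappa$, for instance by a uniformly elliptic diffusion. The best constant is of order $\kappa^{2-\rho}$. For an arbitrary pair in the convex order, the inequality holds up to the cost of the degenerate increments. For $\rho=1$ we show that non-degeneracy does not suffice, and that the optimal bound for $\M_1$ is of order $\W_1\log(1/\W_1)$.
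\end{abstract}

\section{Introduction}

We endow $\R^d$ with the Euclidean norm and write $\Pc_\rho(\R^d)$ for the probability measures with a finite moment of order $\rho\ge1$. Given two such measures, $\Pi(\mu,\nu)$ stands for their couplings and $\Pi^{\mathrm M}(\mu,\nu)$ for the couplings under which $\E[Y|X]=X$. By Strassen's theorem \cite{St}, the latter set is non-empty exactly when $\mu$ is below $\nu$ in the convex order, written $\mu\le_{cx}\nu$. We set
\[
\W_\rho^\rho(\mu,\nu)=\inf_{\Pi(\mu,\nu)}\E|X-Y|^\rho,\qquad
\M_\rho^\rho(\mu,\nu)=\inf_{\Pi^{\mathrm M}(\mu,\nu)}\E|X-Y|^\rho,\qquad
\sigma_\rho^\rho(\nu)=\min_{b\in\R^d}\int|y-b|^\rho\,\nu(dy).
\]
Clearly $\W_\rho\le\M_\rho$. Moreover $\E|X-Y|^2$ is the same under all martingale couplings, so that
\begin{equation}\label{M2}
\M_2^2(\mu,\nu)=\int|y|^2\,\nu(dy)-\int|x|^2\,\mu(dx)\le\sigma_2^2(\nu).
\end{equation}

For $d=1$, Jourdain and Margheriti proved the \emph{martingale Wasserstein inequality}
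\begin{equation}\label{MWI}
\M_\rho^\rho(\mu,\nu)\le C\,\W_\rho(\mu,\nu)\,\sigma_\rho^{\rho-1}(\nu),
\end{equation}
first for $\rho=1$ \cite{JM20} and then for all $\rho\ge1$ \cite{JM22}. It says that the martingale constraint is cheap when the marginals are close. For $d\ge2$, Br\"uckerhoff and Juillet \cite{BJ} showed that it fails when $\rho=1$. The failure was extended to $\rho<\frac{1+\sqrt5}2$ in \cite{JM22}. Jourdain and Shao \cite{JS} then proved that \eqref{MWI} fails for all $\rho\in[1,2)$ and holds for all $\rho\ge2$.

For $\rho<2$ and $d\ge2$, one still has $\M_\rho^2\le\M_2^2\le2\W_2\sigma_2$, but this replaces the exponent $1$ of the Wasserstein distance in \eqref{MWI} with $\rho/2$. The exponent $1$ was obtained in \cite{JM22} for product measures, for measures of radial type and for dilations. These cases rest on a reduction to the line or on an explicit kernel. They leave aside, for example, the laws at two dates of a general multidimensional diffusion.

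In the counterexamples of \cite{BJ,JS}, the mass travels along parallel lines. We show that for $\rho>1$ such a degeneracy is the only possible cause of failure. We write $\mu\le_\kappa\nu$ for an order which holds whenever $\mu$ and $\nu$ are joined by a martingale, in discrete or continuous time, whose increments spread in every direction at least $1/\kappa$ times their size. No regularity of the marginals or of the coefficients is required, and on the line $\le_\kappa$ is the convex order. Our main result states that, in every dimension, $\mu\le_\kappa\nu$ implies
\[
\M_\rho^\rho\le C_{d,\rho}\,\kappa^{2-\rho}\,\W_\rho\,\sigma_\rho^{\rho-1}\quad(1<\rho<2),\qquad\qquad
\M_1\le C_d\,\kappa\,\W_1\log\Big(e+\frac{\sigma_2}{\kappa\W_1}\Big).
\]
The power $\kappa^{2-\rho}$ is optimal. It measures how the inequality breaks down as $\kappa\to\infty$, and it disappears at the threshold $\rho=2$ of \cite{JS}. The logarithm, which is absent on the line, is also optimal as soon as $d\ge2$, even for almost isotropic increments. The first inequality extends to \emph{every} pair in the convex order once the cost of the degenerate increments is added to its right-hand side.

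These inequalities are motivated by Martingale Optimal Transport \cite{BHP}. In that setting $\M_1$ is the model-free lower price of a forward-start straddle \cite{HK}, and \eqref{MWI} is an ingredient of the approximation of martingale couplings on the line \cite{BJMP}. The optimal value is continuous in the marginals when $d=1$ \cite{BP,Wi}, but not when $d\ge2$ \cite{BJ}. Mattesini and Wiesel \cite{MW} recently obtained H\"older continuity in any dimension when some martingale coupling has a density with respect to $\mu\otimes\nu$ bounded above and below. That assumption keeps $\M_2(\mu,\nu)$ comparable with $\sigma_2(\nu)$, whereas \eqref{MWI} matters when $\nu$ is close to $\mu$. Our order is closer to the subharmonic order used in \cite{GKL}, which corresponds to stopped Brownian motion.

The one-dimensional proofs rely on quantile functions. We work instead on the dual side, where the test functions are convex only up to an error $|x-y|^\rho$. By the counterexamples, they cannot be made convex by a controlled Lipschitz correction. We show that they can be made convex in the weaker sense seen by non-degenerate increments. The correction averages the function over a ball and then minimises over the radius. This device is borrowed from the regularisation of plurisubharmonic functions through Kiselman's minimum principle \cite{Ki,De}. What we need from it here is a quantitative gain of convexity in one direction.

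Section \ref{sec:main} contains the inequalities, their proof and two consequences. Section \ref{sec:opt} establishes their optimality. The proofs of the auxiliary lemmas are gathered in Section \ref{sec:lemmas}.

\section{A martingale Wasserstein inequality in any dimension}\label{sec:main}

Unless otherwise stated, $C$ and $c$ are positive constants which depend only on $d$ and may change from line to line.

\begin{defn}
Let $\kappa\ge1$. A centred square integrable random vector $Z$ in $\R^d$ is a \emph{$\kappa$-step} if
\[
\big(\E|Z|^2\big)^{1/2}\le\kappa\,\E|\langle\xi,Z\rangle|\quad\text{for every unit vector }\xi.
\]
A continuous function $g$ with at most quadratic growth is \emph{$\kappa$-convex} if $g(x)\le\E g(x+Z)$ for every $x\in\R^d$ and every $\kappa$-step $Z$. For $\mu,\nu\in\Pc_1(\R^d)$, we write $\mu\le_\kappa\nu$ if $\int g\,d\mu\le\int g\,d\nu$ whenever $g$ is $\kappa$-convex and $g=O(1+|x|^p)$ for some $p\in[1,2]$ such that $\mu,\nu\in\Pc_p(\R^d)$.
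\end{defn}

The increment of the simple random walk on $\mathbb Z^d$ is a $d$-step. A centred Gaussian vector is a $\kappa$-step iff its covariance matrix lies in the cone
\[
\mathcal A_\kappa=\big\{a\text{ symmetric positive semi-definite}:\ \tfrac\pi2\tr a\le\kappa^2\lambda_{\min}(a)\big\}.
\]

\begin{lemma}\label{lem:order}
The relation $\mu\le_\kappa\nu$ implies $\mu\le_{cx}\nu$, and the converse holds when $d=1$. In any dimension, $\mu\le_\kappa\nu$ holds in each of the following cases.
\begin{enumerate}[(a)]
\item There is a martingale $(M_k)_{0\le k\le n}$ from $\mu$ to $\nu$ such that the conditional law of each increment given the past is a.s.\ that of a $\kappa$-step.
\item There is a uniformly integrable continuous martingale $(M_t)_{t\in[0,\infty]}$ from $\mu$ to $\nu$ such that $d\langle M\rangle_t=a_t\,dt$ with $a_t\in\mathcal A_\kappa$.
\item $\nu-\mu=\sum_{i,j}\partial_i\partial_ja_{ij}$ for a continuous and compactly supported field $a:\R^d\to\mathcal A_\kappa$.
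\end{enumerate}
\end{lemma}

Since $0\in\mathcal A_\kappa$, case (b) covers uniformly elliptic martingales stopped at random times. To deal with an arbitrary pair in the convex order, we introduce the least cost of the degenerate increments,
\[
\mathcal D_{\rho,\kappa}(\mu,\nu)=\inf\ \E\sum_{k=1}^n|M_k-M_{k-1}|^\rho\,\mathbf 1_{D_k}.
\]
The infimum is over all $n$ and all martingales $(M_k)_{0\le k\le n}$ from $\mu$ to $\nu$, and $D_k$ is the event that the conditional law of $M_k-M_{k-1}$ given the past is not that of a $\kappa$-step. Our main result is the following.

\begin{prop}\label{prop:main}
Let $d\ge1$, $\kappa\ge1$, $\rho\in(1,2)$ and $\mu,\nu\in\Pc_\rho(\R^d)$.
\begin{enumerate}[(i)]
\item If $\mu\le_\kappa\nu$, then
\[
\M_\rho^\rho(\mu,\nu)\le\frac{C\kappa^{2-\rho}}{(\rho-1)^2}\,\W_\rho(\mu,\nu)\,\sigma_\rho^{\rho-1}(\nu).
\]
\item If only $\mu\le_{cx}\nu$, then
\[
\mathcal D_{\rho,\kappa}(\mu,\nu)\le\M_\rho^\rho(\mu,\nu)\le C\,\mathcal D_{\rho,\kappa}(\mu,\nu)+\frac{C\kappa^{2-\rho}}{(\rho-1)^2}\,\W_\rho(\mu,\nu)\,\sigma_\rho^{\rho-1}(\nu).
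\]
\item If $\mu,\nu\in\Pc_2(\R^d)$, $\mu\le_\kappa\nu$ and $\mu\ne\nu$, then
\begin{align}
\M_\rho^\rho(\mu,\nu)&\le C\Big(\frac{\kappa\,\W_1(\mu,\nu)}{\rho-1}\Big)^{2-\rho}\M_2^{2(\rho-1)}(\mu,\nu),\label{GN}\\
\M_1(\mu,\nu)&\le C\kappa\,\W_1(\mu,\nu)\log\Big(e+\frac{\sigma_2(\nu)}{\kappa\,\W_1(\mu,\nu)}\Big).\label{log}
\end{align}
\end{enumerate}
\end{prop}

\begin{rk}
For $d=1$ and $\kappa=1$, (i) is the inequality of \cite{JM22} for $\rho\in(1,2)$, with a larger constant. By (ii), a family of pairs satisfies \eqref{MWI} iff it does so with $\mathcal D_{\rho,\kappa}$ in place of $\M_\rho^\rho$. By \eqref{M2}, the right-hand side of \eqref{GN} involves no optimisation over martingales. We do not claim that the factor $(\rho-1)^{-2}$ or the dependence on $d$ is optimal. The proof is by duality and does not produce an explicit coupling.
\end{rk}

\subsection{Correction of the dual functions}

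Fix $\rho\in(1,2)$. For $t\ge0$ and a vector or scalar $u$, let
\[
\omega_t(u)=|u|^2(t\vee|u|)^{\rho-2}=t^{\rho-2}|u|^2\wedge|u|^\rho,\qquad\omega_t(0)=0.
\]
This quantity is non-increasing in $t$, and is a non-decreasing concave function of $|u|^2$. For $\lambda\ge1$,
\[
\lambda\omega_t(u)\le\omega_t(\lambda u)\le\lambda^2\omega_t(u),\qquad\omega_{t/\lambda}\le\lambda^{2-\rho}\omega_t,\qquad\omega_t(u+v)\le4\omega_t(u)+4\omega_t(v).
\]
We use these properties without further comment.

\begin{lemma}\label{lem:breg}
For all vectors $u,v$ of a Euclidean space,
\[
\frac{\rho-1}4\,\omega_{|v|}(u)\le|v+u|^\rho-|v|^\rho-\rho|v|^{\rho-2}\langle v,u\rangle\le26\,\omega_{|v|}(u).
\]
\end{lemma}

Let $\mathcal F_\rho$ be the set of functions $f=f(\cdot,0)$ on $\R^d$, where
\[
f(y,t)=\varepsilon\log\sum_{i=1}^n\exp\Big(\frac{a_i+\langle b_i,y\rangle-(|y-x_i|^2+t^2)^{\rho/2}}\varepsilon\Big),\qquad(y,t)\in\R^d\times\R,
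\]
for some $\varepsilon>0$, $n\ge1$, $a_i\in\R$ and $b_i,x_i\in\R^d$.

\begin{lemma}\label{lem:dual}
If $\mu,\nu\in\Pc_\rho(\R^d)$ and $\mu\le_{cx}\nu$, then $\M_\rho^\rho(\mu,\nu)\le\sup_{f\in\mathcal F_\rho}\int f\,d(\mu-\nu)$.
\end{lemma}

The function $f(y,t)$ is $C^1$, and smooth for $t>0$. The map $(s_i)\mapsto\varepsilon\log\sum_ie^{s_i/\varepsilon}$ is convex, its gradient is a probability vector, and it commutes with the addition of a constant. With Lemma \ref{lem:breg} in $\R^{d+1}$, this gives, for $w=(y,t)$ with $t\ge0$ and for $u\in\R^{d+1}$,
\begin{gather}
f(w+u)\ge f(w)+\langle\nabla f(w),u\rangle-26\,\omega_t(u),\label{F1}\\
-2t^{\rho-1}\le\partial_tf(y,t)\le0,\label{F2}\\
y\mapsto f(y,t)+t^{\rho-2}|y|^2\ \text{ is convex when }t>0.\label{F3}
\end{gather}

By \eqref{F1}, $f$ violates Jensen's inequality by at most $C\,\E|Z|^\rho$. The next proposition is the heart of the paper. After a Lipschitz correction, and for $\kappa$-steps, this error becomes quadratic below any prescribed scale $\ell$.

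\begin{prop}\label{prop:key}
Let $f\in\mathcal F_\rho$, $\kappa\ge1$ and $\ell>0$. There is a function $\tilde f$ such that $\tilde f-f$ is Lipschitz with constant $C\kappa\ell^{\rho-1}/(\rho-1)$ and, for all $x\in\R^d$,
\begin{align}
\E\tilde f(x+Z)-\tilde f(x)&\ge-C\,\E|Z|^\rho&&\text{for every centred }Z\in L^\rho,\label{keya}\\
\E\tilde f(x+Z)-\tilde f(x)&\ge-C\,\E\,\omega_\ell(Z)&&\text{for every $\kappa$-step }Z.\label{keyb}
\end{align}
\end{prop}

Let $U$ be uniform on the unit ball of $\R^d$. Given $x\in\R^d$, $r>0$ and a $C^1$ function $h$, we set
\[
P_h(z,s)=\E\big[h(x+z+(r+s)U)-h(x+rU)-\langle\nabla h(x+rU),z+sU\rangle\big].
\]
The proof uses the following fact: the convexity gained by translating a ball in a suitable direction cannot be undone by a small change of its radius.

\begin{lemma}\label{lem:geom}
There is $\epsilon_0\in(0,\frac14]$, depending only on $d$, with the following property. For every convex $C^2$ function $g$, $x\in\R^d$ and $r>0$, there is a unit vector $\theta$ such that
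\[
P_g(a\theta,s)\ge c\,a^2\,\E\Delta g(x+rU)\qquad\text{whenever }0<a\le r/4\text{ and }|s|\le\epsilon_0a.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $A$ be a large constant depending only on $d$. It will be increased finitely many times, and within this proof $C$ and $c$ do not depend on it. Set $K=2A\kappa\ell^{\rho-1}/(\rho-1)$ and
\[
\Theta(r)=\frac{A(\kappa r)^\rho}{\rho(\rho-1)}-Kr,\qquad F(x,r)=\E f(x+rU,\kappa r)+\Theta(r),\qquad\tilde f(x)=\min_{r\ge0}F(x,r).
\]
By \eqref{F1} at $(x,0)$, we have $F(x,r)\ge F(x,0)+(\kappa r)^\rho-Kr$ for $A$ large. The minimum is thus attained in a bounded interval independent of $x$, and $\tilde f$ is continuous. Since $\partial_rF(x,0)=-K$, every minimiser is positive. Choose a minimiser $r(x)$ for each $x$, and let $p(x)=\nabla_xF(x,r(x))$.

From now on $x$ is fixed. We write $r=r(x)$, $p=p(x)$, $t=\kappa r$, $Y=x+rU$ and
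\[
h=f(\cdot,t),\qquad g=h+t^{\rho-2}|\cdot-x|^2,\qquad H=\E\langle\nabla h(Y),U\rangle.
\]
Then $p=\E\nabla h(Y)$, and $g$ is convex by \eqref{F3}. The equation $\partial_rF(x,r)=0$ reads
\[
H=K-\frac{A\kappa t^{\rho-1}}{\rho-1}-\kappa\,\E\,\partial_tf(Y,t).
\]
By \eqref{F2}, it follows that
\begin{equation}\label{H}
H\le K-(A-2)\kappa t^{\rho-1},\qquad\text{and}\qquad H\ge K/2\ \text{ if }t\le\ell.
\end{equation}

\emph{Step 1: the Lipschitz bound.} By \eqref{F1} at $(x,0)$ and $r\le t$, the convex function
\[
v(\zeta)=g(x+r\zeta)-f(x)-r\langle\nabla f(x),\zeta\rangle+Ct^\rho
\]
is non-negative on the unit ball. By \eqref{F2}, $v(0)\le Ct^\rho$. Let $S$ be uniform on the unit sphere. The divergence theorem gives
\[
\E\nabla v(U)=d\,\E[v(S)S],\qquad\E\langle\nabla v(U),U\rangle=d\,\big(\E v(S)-\E v(U)\big),
\]
while convexity along rays gives $(d+1)\E v(U)\le d\,\E v(S)+v(0)$. Hence
\[
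|\E\nabla v(U)|\le d\,\E v(S)\le(d+1)\E\langle\nabla v(U),U\rangle+d\,v(0).
\]
Now $\E\nabla v(U)=r(p-\nabla f(x))$ and $\E\langle\nabla v(U),U\rangle\le rH+2t^\rho$. With \eqref{H}, we get for $A$ large
\[
|p-\nabla f(x)|\le(d+1)H+C\kappa t^{\rho-1}\le(d+1)K.
\]
The continuous function $\tilde f-f$ is therefore touched from above at each point $x$ by the $C^1$ function $F(\cdot,r(x))-f$, whose gradient at $x$ has norm at most $(d+1)K$. Its upper Dini derivatives along any line are at most $(d+1)K$, so it is $(d+1)K$-Lipschitz.

\emph{Step 2: the loss of convexity.} For $z\in\R^d$ and $s\ge-r$, let
\[
B(z,s)=F(x+z,r+s)-F(x,r)-\langle p,z\rangle.
\]
By Lemma \ref{lem:breg}, $D(s):=\Theta(r+s)-\Theta(r)-s\Theta'(r)\ge\frac A8\omega_t(\kappa s)$. We apply \eqref{F1} at $(Y,t)$ with $u=(z+sU,\kappa s)$, whose norm is at most $|z|+2\kappa|s|$. Since $\partial_rF(x,r)=0$, we obtain for $A$ large
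\begin{equation}\label{B}
B(z,s)\ge\frac A{16}\,\omega_t(\kappa s)-C\omega_t(z).
\end{equation}
Minimising over $s$ yields
\begin{equation}\label{semi}
\tilde f(x+z)\ge\tilde f(x)+\langle p,z\rangle-C\omega_t(z),\qquad z\in\R^d.
\end{equation}
This proves \eqref{keya}, and also \eqref{keyb} when $t\ge\ell$. In the rest of the proof we suppose that $t<\ell$.

\emph{Step 3: the gain of convexity.} Let $\theta$ be given by Lemma \ref{lem:geom} for $g$, $x$ and $r$. We claim that, for $A$ large,
\begin{equation}\label{gain}
B(a\theta,s)\ge cA\big(\omega_t(\kappa a)+\omega_t(\kappa s)\big)\qquad\text{for all }0<a\le\ell/\kappa\text{ and }s\ge-r.
\end{equation}
If $|s|\ge\epsilon_0a$, this follows from \eqref{B}, because $\omega_t(a\theta)\le\omega_t(\kappa a)\le\epsilon_0^{-2}\omega_t(\kappa s)$.

Suppose now that $|s|<\epsilon_0a$, and put $u=a\theta+sU$ and $Y'=Y+u$. Using $\partial_rF(x,r)=0$ again, we have
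\[
B(a\theta,s)=P_h(a\theta,s)+R+D(s),\qquad R=\E\big[f(Y',t+\kappa s)-f(Y',t)-\kappa s\,\partial_tf(Y,t)\big],
\]
with $D(s)\ge0$. The laws of $Y$ and $Y'$ are uniform on two balls whose centres and radii differ by at most $a$. Their total variation distance is thus at most $C(1\wedge\frac ar)$. Note also that
\begin{equation}\label{id}
\omega_t(\kappa a)=(t\vee\kappa a)^{\rho-1}\,\kappa a\,\Big(1\wedge\frac ar\Big).
\end{equation}
By \eqref{F1}, \eqref{F2} and \eqref{id},
\[
R\ge\kappa s\,\E\big[\partial_tf(Y',t)-\partial_tf(Y,t)\big]-C\omega_t(\kappa s)\ge-C\omega_t(\kappa a).
\]

We turn to $P_h$. Let $\lambda=1\wedge\frac r{4a}$. Applying \eqref{F1} at $(Y+\lambda u,t)$ with the two increments $((1-\lambda)u,0)$ and $(-\lambda u,0)$, we get
\[
h(Y+\lambda u)\le\lambda h(Y+u)+(1-\lambda)h(Y)+C\lambda\,\omega_t(u).
\]
Since $|u|\le2a$ and $t^{\rho-2}\lambda a^2\le\omega_t(a)$, this gives
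\[
P_h(a\theta,s)\ge\lambda^{-1}P_h(\lambda a\theta,\lambda s)-C\omega_t(a)\ge\lambda^{-1}P_g(\lambda a\theta,\lambda s)-C\omega_t(a).
\]
An integration by parts and \eqref{H} show that
\[
\frac r2\,\E\Delta g(Y)\ge\frac r2\,\E\big[(1-|U|^2)\Delta g(Y)\big]=\E\langle\nabla g(Y),U\rangle\ge H\ge\frac K2.
\]
By Lemma \ref{lem:geom}, then by \eqref{id}, $K\ge2A\kappa\ell^{\rho-1}$ and $t\vee\kappa a\le\ell$,
\[
\lambda^{-1}P_g(\lambda a\theta,\lambda s)\ge c\,\frac{K\lambda a^2}r\ge cKa\Big(1\wedge\frac ar\Big)\ge cA\,\omega_t(\kappa a).
\]
Altogether $B(a\theta,s)\ge(cA-C)\omega_t(\kappa a)$. Since $|s|\le a$, this proves \eqref{gain}.

\emph{Step 4: the gain compensates the loss.} Let $Z$ be a $\kappa$-step with $m=(\E|Z|^2)^{1/2}>0$. Set
\[
a=\frac{m\wedge\ell}{2\kappa},\qquad y=x+a\theta,\qquad s=r(y)-r,\qquad t'=\kappa r(y).
\]
For every $u$, we have $\omega_{t'}(u)\le2\omega_t(u)+4\omega_t(\kappa s)$. This is clear if $t'\ge t/2$. Otherwise $t^\rho\le4\omega_t(\kappa s)$, and $\omega_{t'}(u)\le|u|^\rho\le\omega_t(u)+t^\rho$.

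We write \eqref{semi} at the point $y$, and use $\tilde f(y)=\tilde f(x)+\langle p,a\theta\rangle+B(a\theta,s)$. With $q=p(y)-p$, we obtain for all $z$
\begin{equation}\label{L}
\tilde f(x+z)-\tilde f(x)-\langle p,z\rangle\ge L(z)-C\omega_t(z),
\end{equation}
where $L$ is the affine function
\[
L(z)=B(a\theta,s)-C\big(\omega_t(a)+\omega_t(\kappa s)\big)+\langle q,z-a\theta\rangle.
\]
Taking $z=0$ shows that $L(0)\le0$. By \eqref{gain}, $L(a\theta)\ge cA\,\omega_t(m\wedge\ell)$ for $A$ large. By \eqref{semi}, we may replace $L$ with its positive part $L^+$ in \eqref{L}.

Since $Z$ is a $\kappa$-step, $\E\langle q,Z\rangle^+=\frac12\E|\langle q,Z\rangle|\ge\frac{m}{2\kappa}|q|$. Using $L(0)\le0$ twice, we find
\[
\E L^+(Z)\ge L(0)+\frac m{2\kappa}|q|\ge\frac m{m\wedge\ell}\big(L(0)+a|q|\big)\ge\frac m{m\wedge\ell}\,L(a\theta)\ge cA\,\frac m{m\wedge\ell}\,\omega_t(m\wedge\ell).
\]
If $m\le\ell$, this lower bound is $cA\,\omega_t(m)$, whereas $\E\,\omega_t(Z)\le\omega_t(m)$ by Jensen's inequality. If $m>\ell$, it is $cA\,m\ell^{\rho-1}$, whereas $\E\,\omega_t(Z)\le\E|Z|^\rho\le m\ell^{\rho-1}+\E\,\omega_\ell(Z)$. In both cases, $\E[L^+(Z)-C\omega_t(Z)]\ge-C\,\E\,\omega_\ell(Z)$ for $A$ large, which gives \eqref{keyb}.
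\end{proof}

\subsection{Proof of the inequalities}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We begin with (iii). Let $f\in\mathcal F_\rho$, $\ell>0$ and $\tilde f$ be as in Proposition \ref{prop:key}. By \eqref{keyb}, $\tilde f+C\ell^{\rho-2}|\cdot|^2$ is $\kappa$-convex. With \eqref{M2}, we deduce that
\[
\int f\,d(\mu-\nu)=\int\tilde f\,d(\mu-\nu)+\int(\tilde f-f)\,d(\nu-\mu)\le C\ell^{\rho-2}\M_2^2+\frac{C\kappa\ell^{\rho-1}}{\rho-1}\W_1.
\]
Lemma \ref{lem:dual} and the choice $\ell=(\rho-1)\M_2^2/(\kappa\W_1)$ give \eqref{GN}.

Let $w=\kappa\W_1$ and $q=\sigma_2(\nu)/w$. If $q\le e^2$, then $\M_1\le\M_2\le e^2w$. Otherwise we apply \eqref{GN} with $\rho=1+1/\log q$ and obtain
\[
\M_1^\rho\le\M_\rho^\rho\le C(w\log q)^{2-\rho}(qw)^{2(\rho-1)}\le Ce^2(w\log q)^\rho.
\]
This proves \eqref{log}.

For (i) and (ii), we let the scale $\ell$ grow with $|x|$. After a translation, $\sigma_\rho^\rho(\nu)=\int|y|^\rho\,\nu(dy)$. Let $\Lambda=\kappa^{2-\rho}/(\rho-1)\ge1$ and $f\in\mathcal F_\rho$. For $j\in\mathbb Z$, let $\tilde f_j$ be given by Proposition \ref{prop:key} with $\ell_j=2^j/\kappa$. Adding a constant to $\tilde f_j$, we may suppose that $G_j=\tilde f_j-f$ vanishes at $0$. Its Lipschitz constant is at most $C\Lambda2^{j(\rho-1)}$.

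Let $\chi_j=\chi_0(2^{-j}\cdot)$ be a smooth partition of unity on $\R^d\setminus\{0\}$, with $\chi_0\ge0$ supported in $\{\frac12\le|x|\le2\}$. The function $G=\sum_j\chi_jG_j$ satisfies $|G(x)|\le C\Lambda|x|^\rho$, and $|\nabla G(x)|\le C\Lambda|x|^{\rho-1}$ almost everywhere. For $x\ne0$,
\[
(f+G)(x+z)=\sum_j\chi_j(x)\tilde f_j(x+z)+T(z),\qquad T(z)=\sum_j\big(\chi_j(x+z)-\chi_j(x)\big)G_j(x+z).
\]
With $b=\sum_jG_j(x)\nabla\chi_j(x)$, we have
\[
|T(z)-\langle b,z\rangle|\le C\Lambda\,\omega_{|x|}(z).
\]
Indeed, when $|z|\le|x|/2$, only boundedly many indices contribute, all with $2^j$ comparable to $|x|$. A Taylor expansion of $\chi_j$ and the Lipschitz bound on $G_j$ then give the bound $C\Lambda|x|^{\rho-2}|z|^2$. When $|z|>|x|/2$, each of $G(x+z)$, $\sum_j\chi_j(x)G_j(x+z)$ and $\langle b,z\rangle$ is at most $C\Lambda|z|^\rho$ in absolute value.

Moreover $\omega_{\ell_j}\le C\kappa^{2-\rho}\omega_{|x|}$ whenever $\chi_j(x)\ne0$. By \eqref{keyb}, for every $\kappa$-step $Z$,
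\begin{equation}\label{fG}
\E(f+G)(x+Z)-(f+G)(x)\ge-C\Lambda\,\E\,\omega_{|x|}(Z).
\end{equation}
By \eqref{keya}, the same holds for every centred $Z\in L^\rho$ if $C\,\E|Z|^\rho$ is subtracted from the right-hand side. Both statements remain true at $x=0$, by \eqref{F1} and the bound on $|G|$.

In view of \eqref{fG} and Lemma \ref{lem:breg}, for $C$ large enough the function
\[
g=f+G+\frac{C\Lambda}{\rho-1}\,|\cdot|^\rho
\]
is $\kappa$-convex, and satisfies $\E g(x+Z)-g(x)\ge-C\,\E|Z|^\rho$ for every centred $Z\in L^\rho$. Since $g=O(1+|x|^\rho)$, the integral $\int g\,d(\mu-\nu)$ is non-positive in case (i). In case (ii) it is at most $C\,\mathcal D_{\rho,\kappa}(\mu,\nu)$, as one sees by summing over the increments of a martingale.

Finally, let $(X,Y)$ be optimal for $\W_\rho(\mu,\nu)$. By H\"older's inequality and $\E|X|^\rho\le\E|Y|^\rho$,
\[
\int(g-f)\,d(\nu-\mu)\le\frac{C\Lambda}{\rho-1}\,\E\big[|X-Y|(|X|+|Y|)^{\rho-1}\big]\le\frac{C\Lambda}{\rho-1}\,\W_\rho(\mu,\nu)\,\sigma_\rho^{\rho-1}(\nu).
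\]
Adding the two bounds and applying Lemma \ref{lem:dual} gives (i) and the upper bound in (ii). The lower bound in (ii) is the case $n=1$ of the definition of $\mathcal D_{\rho,\kappa}$.
\end{proof}

\subsection{Two consequences}

The first consequence concerns the application that motivated \cite{JM22}.

\begin{rk}
Let $V(\mu,\nu)=\inf_{\Pi^{\mathrm M}(\mu,\nu)}\E\,\phi(X,Y)$ for a continuous cost $\phi$ with at most quadratic growth, and let $\mu\le_{cx}\nu\le_\kappa\nu'$ in $\Pc_2(\R^d)$. Extend a martingale $(X,Y)$ from $\mu$ to $\nu$ by a further step from $\nu$ to $\nu'$. This shows that $V(\mu,\nu')-V(\mu,\nu)$ is at most $L\,\M_1(\nu,\nu')$ if each $\phi(x,\cdot)$ is $L$-Lipschitz. It is at most $L\,\M_\rho^\rho(\nu,\nu')$ if each $\nabla_y\phi(x,\cdot)$ is $(\rho-1)$-H\"older with constant $L$. Proposition \ref{prop:main} thus gives the rates $\W_1\log(1/\W_1)$ and $\W_\rho$, where the convex order alone gives $\W_2^{1/2}$ and $\W_2^{\rho/2}$. These bounds are one-sided: we do not claim a rate for $V(\mu,\nu)-V(\mu,\nu')$.
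\end{rk}

Hobson \cite{Ho} constructed pure-jump martingales with the marginals of a sufficiently regular real martingale. The second consequence is a counterpart in every dimension. It applies to the marginals of any square integrable, uniformly elliptic diffusion martingale whose Fokker--Planck flux is integrable in time and space.

\begin{prop}\label{prop:jump}
Let $(\mu_t)_{t\in[0,1]}$ be continuous in $\W_2$, non-decreasing for $\le_\kappa$ and of finite length $L$ for $\W_1$. For each $\rho\in(1,2)$, there is a purely discontinuous martingale $N$ with $N_t\sim\mu_t$ for all $t$ and
\[
\E\sum_{t\in(0,1]}|N_t-N_{t-}|^\rho\le C_{d,\rho}\,(\kappa L)^{2-\rho}\,\M_2^{2(\rho-1)}(\mu_0,\mu_1).
\]
\end{prop}

\begin{proof}
Let $L(s,t)$ be the length on $[s,t]$ and $\varpi(s,t)=(\kappa L(s,t))^{2-\rho}\M_2^{2(\rho-1)}(\mu_s,\mu_t)$. Both $L$ and $\M_2^2$ are additive, so $\varpi$ is superadditive by H\"older's inequality. On the grid of step $2^{-n}$, concatenate martingale couplings whose cost is within a factor $2$ of $\M_\rho^\rho$. By \eqref{GN} and the upper bound in Lemma \ref{lem:breg}, the resulting martingale satisfies
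\begin{equation}\label{incr}
\E|N_t-N_s|^\rho\le C_{d,\rho}\,\varpi(s,t)
\end{equation}
at the grid points. The marginals being fixed, the finite-dimensional laws at dyadic times converge along a subsequence. The martingale property and \eqref{incr} pass to the limit. The limit is uniformly continuous in $L^2$ by \eqref{M2}, so it extends to a c\`adl\`ag martingale on $[0,1]$ with marginals $\mu_t$.

By the Burkholder--Davis--Gundy and Doob inequalities, the sum of $([N]_t-[N]_s)^{\rho/2}$ over the intervals of a dyadic grid has expectation at most $C_{d,\rho}\,\varpi(0,1)$. As the grid is refined, the lower limit of this sum is at least $\sum_t|N_t-N_{t-}|^\rho$. Since $\rho<2$, it is infinite wherever the continuous part of $[N]$ does not vanish. Fatou's lemma concludes the proof.
\end{proof}

\section{On the optimality of the inequalities}\label{sec:opt}

\subsection{The dependence on the aspect ratio}

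The next example thickens the parallel lines of \cite{BJ} into slabs.

\begin{prop}\label{prop:kappa}
Let $d\ge2$ and $\kappa\ge2d$. There are $\mu\le_\kappa\nu$ in $\Pc_2(\R^d)$ such that
\[
c\le\M_1(\mu,\nu)\le\M_2(\mu,\nu)\le C,\qquad\W_2(\mu,\nu)\le C/\kappa,\qquad\sigma_2(\nu)\le C\kappa.
\]
In particular, the factor $\kappa^{2-\rho}$ is optimal in Proposition \ref{prop:main} (i) and in \eqref{GN}.
\end{prop}

\begin{proof}
Let $\eta=d/\kappa\le\frac12$. Let $G,G'$ be standard Gaussian variables and $\varepsilon_2,\dots,\varepsilon_d$ symmetric signs, all independent. Define $\mu$ and $\nu$ as the laws of $X$ and $Y=X+Z$, where
\[
X_1=G/\eta,\qquad X=(X_1,3\eta\lfloor X_1\rfloor,0,\dots,0),\qquad Z=(G',\eta\varepsilon_2,\dots,\eta\varepsilon_d).
\]
We have $\E|Z|^2\le d$ and, for unit $\xi$, $\E|\langle\xi,Z\rangle|\ge\max_i|\xi_i|\,\E|Z_i|\ge\eta/\sqrt d$. Thus $Z$ is a $\kappa$-step, and $\mu\le_\kappa\nu$. The bounds on $\M_2$ and $\sigma_2$ are immediate.

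The variable $X_1'=Y_1/\sqrt{1+\eta^2}$ has the law of $X_1$ and lies within $\eta/2$ of $Y_1$ in $L^2$. It therefore lies within $2$ of $X_1$ in $L^2$. Coupling $Y$ with $(X_1',3\eta\lfloor X_1'\rfloor,0,\dots,0)$ shows that $\W_2(\mu,\nu)\le C\eta$.

Let $(\tilde X,Y)$ be any martingale coupling of $\mu$ and $\nu$. By \eqref{M2} for the second coordinate, $\E|Y_2-\tilde X_2|^2=\eta^2$. Since $\tilde X_2\in3\eta\mathbb Z$ and $Y_2\in3\eta\mathbb Z\pm\eta$, this forces $\tilde X_2$ to be the point of $3\eta\mathbb Z$ nearest to $Y_2$. Hence $\lfloor\tilde X_1\rfloor=\lfloor X_1\rfloor$, and $\E|Y-\tilde X|\ge\E(|G'|-1)^+\ge c$.
\end{proof}

\subsection{The logarithm in the case $\rho=1$}

The identity matrix belongs to $\mathcal A_\kappa$ iff $\kappa\ge\sqrt{\pi d/2}$. We show that the logarithm in \eqref{log} is needed for every $\kappa$ above this Brownian value. We do not know whether the full logarithm is needed for stopped Brownian motion itself.

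\begin{prop}\label{prop:log}
Let $d\ge2$ and $\kappa>\sqrt{\pi d/2}$. There are $c_{d,\kappa}>0$ and pairs $\mu_N\le_\kappa\nu_N$ supported in $[-4,4]^d$ such that $0<\W_1(\mu_N,\nu_N)\to0$ and, for $N$ large,
\[
\M_1(\mu_N,\nu_N)\ge c_{d,\kappa}\,\W_1(\mu_N,\nu_N)\log\frac1{\W_1(\mu_N,\nu_N)}.
\]
\end{prop}

The idea is to cut a source-free elliptic field along a line. The two sides then carry large opposite fluxes along the line. An ordinary coupling lets these fluxes cancel, but a martingale coupling cannot cross the cut. The phenomenon is of the same nature as Ornstein's $L^1$ non-inequality, see \cite{CFM}, and Riesz products were used in that context in \cite{KW}.

\begin{proof}
We first take $d=2$, with coordinates $(x,y)$ and $z=x+\ii y$. For $\varepsilon\in(0,\frac14]$, let
\[
m_j(z)=\prod_{i=1}^j\big(1+\varepsilon\cos(4^iz)\big),\qquad\phi_j(z)=e^{\ii4^jz}m_{j-1}(z),\qquad\Phi=1+\varepsilon\sum_{j=1}^N\phi_j=u+\ii\tilde u,
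\]
with $m_0=1$ and $u,\tilde u$ real. The frequencies of $\phi_j$ lie in $(\frac234^j,\frac434^j)$. So $\Phi$ is a polynomial in $e^{\ii z}$ with constant term $1$ and non-negative coefficients. We have $u(x,0)=m_N(x)>0$, hence $u>0$ on $\{y\ge0\}$. Let $\delta=32^{-N}$. Since $\Phi(0)\le2^N$, the function $\Phi$ and its first two derivatives are bounded by $C/\delta$ on $\{y\ge0\}$.

\emph{Step 1: $u$ varies slowly with $y$.} For $y\ge0$, the inequality $|\cos(4^iz)-\cos(4^ix)|\le e^{4^iy}-1$ gives $|m_{j-1}(z)/m_{j-1}(x)-1|\le e^{4^jy/3}-1$. Therefore
\begin{equation}\label{phi}
|\phi_j(z)|\le m_{j-1}(x)\,e^{-\frac234^jy},\qquad|\phi_j(z)-\phi_j(x)|\le2\cdot4^jy\,m_{j-1}(x).
\end{equation}
Given $y>0$, let $k$ be the number of indices $j\in\{1,\dots,N\}$ with $4^jy\le1$. On the real line, $m_k=1+\varepsilon\sum_{j\le k}\operatorname{Re}\phi_j$ and $m_{j-1}\le(4/3)^{|j-1-k|}m_k$. We use the second bound in \eqref{phi} for $j\le k$ and the first one for $j>k$. For $y'\in[y,3y]$, this gives
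\begin{equation}\label{flat}
\Big|\frac{u(x,y')}{m_k(x)}-1\Big|\le\varepsilon\sum_{j\le k}6\cdot4^{j-k}\Big(\frac43\Big)^{k-j+1}+\varepsilon\sum_{j>k}e^{-\frac234^{j-k-1}}\Big(\frac43\Big)^{j-k-1}\le C\varepsilon.
\end{equation}

\emph{Step 2: $\tilde u$ is large on the axis.} We use the classical argument of M.~Riesz, see \cite[Chapter VII]{Zy}. The function $\Phi\log\Phi$ is holomorphic in the variable $e^{\ii z}$ near the closed unit disc, and vanishes at its centre. Its real part $u\log|\Phi|-\tilde u\arg\Phi$ thus has zero mean on the real axis. Since $|\arg\Phi|\le\pi/2$,
\[
\frac\pi2\int_{-\pi}^\pi|\tilde u(x,0)|\,dx\ge\int_{-\pi}^\pi m_N\log m_N\,dx=\sum_{j=1}^N\int_{-\pi}^\pi m_N\log\big(1+\varepsilon\cos(4^jx)\big)\,dx.
\]
The means of $m_N\cos(4^jx)$ and $m_N\cos^2(4^jx)$ are $\varepsilon/2$ and $1/2$, and $\log(1+v)\ge v-\frac34v^2$ for $|v|\le\frac14$. Hence
\begin{equation}\label{conj}
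\int_{-\pi}^\pi|\tilde u(x,0)|\,dx\ge\frac{\varepsilon^2N}2.
\end{equation}

\emph{Step 3: the measures.} For $y\ge0$ we set $\alpha=\beta=u$. For $y<0$ we use the reflection of Hestenes \cite{He}:
\begin{align*}
\beta(x,y)&=6u(x,-y)-8u(x,-2y)+3u(x,-3y),\\
\alpha(x,y)&=6u(x,-y)-32u(x,-2y)+27u(x,-3y).
\end{align*}
Then $\alpha$ is continuous and $\beta$ is $C^2$ across the axis. As $u$ is harmonic, $\alpha_{xx}+\beta_{yy}=0$. Both functions have mean $1$ in $x$ for each $y$. By \eqref{flat}, we may fix $\varepsilon$, depending only on $d$ and $\kappa$, so small that $\alpha$ and $\beta$ are positive and $\operatorname{diag}(\alpha,\beta)\in\mathcal A_\kappa$. From now on, constants may depend on $\kappa$, but not on $N$.

Let $\chi$ and $\zeta$ be smooth even functions with values in $[0,1]$. We require that $\chi=1$ on $[-\pi,\pi]$, that $\chi$ is supported in $(-4,4)$, that $\zeta=0$ on $[-1,1]$, and that $\zeta=1$ outside $[-2,2]$. With $\zeta_\delta=\zeta(\cdot/\delta)$, let
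\[
\psi(x,y)=\chi(x)\chi(y)\zeta_\delta(y)=\chi(x)\big(\chi(y)+\zeta_\delta(y)-1\big),\qquad\tau=(\psi\alpha)_{xx}+(\psi\beta)_{yy}.
\]
The function $\tau$ is smooth, has zero integral and vanishes for $|y|\le\delta$. It is not zero, since $\int x^2\tau=2\int\psi\alpha>0$. Let $\gamma=\int\tau^+=\int\tau^-$, and let $\mu_N$ and $\nu_N$ have densities $\tau^-/\gamma$ and $\tau^+/\gamma$. By Lemma \ref{lem:order} (c), $\mu_N\le_\kappa\nu_N$. Since $|\tau|\le C\delta^{-3}$, we have $\log\gamma\le CN$.

\emph{Step 4: upper bound on $\W_1$.} The equation $\alpha_{xx}+\beta_{yy}=0$ gives
\[
\tau=2(\alpha\psi_x)_x+2(\beta\psi_y)_y-\alpha\psi_{xx}-\beta\psi_{yy}.
\]
Let $g$ be $1$-Lipschitz with $g(0)=0$. The functions $\alpha$ and $\beta$ are positive with mean $1$ in $x$, and $\int|\zeta_\delta'|\le C$. Integrating the first two terms by parts, we thus get
\[
\Big|\int g\tau\Big|\le C+\Big|\int g(x,y)\chi(x)\beta(x,y)\zeta_\delta''(y)\,dx\,dy\Big|.
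\]
In the last integral, replacing $g(x,y)$ with $g(x,0)$ costs at most $C\int|y\zeta_\delta''(y)|\,dy\le C$. Moreover, for each $x$,
\[
\Big|\int\beta\,\zeta_\delta''\,dy\Big|=\Big|\int\beta_{yy}\,(\zeta_\delta-1)\,dy\Big|\le4\delta\sup|\beta_{yy}|\le C.
\]
By Kantorovich--Rubinstein duality, $\W_1(\mu_N,\nu_N)\le C/\gamma$.

\emph{Step 5: lower bound on $\M_1$.} Let $((X_1,X_2),(Y_1,Y_2))$ be a martingale coupling of $\mu_N$ and $\nu_N$. As $\psi$ vanishes near the axis, $\int|y|\tau=0$. Therefore $\E|Y_2|=\E|X_2|=\E[Y_2\operatorname{sgn}X_2]$. Neither $X_2$ nor $Y_2$ vanishes, so they a.s.\ have the same sign.

Let $\Psi(x)=\int_0^\infty\psi u\,dy$, so that $\int_0^\infty\tau\,dy=\Psi''$. For every $1$-Lipschitz function $h$ on $\R$,
\[
\gamma\,\E|X-Y|\ge\gamma\,\E\big[h(Y_1)\mathbf 1_{\{Y_2>0\}}-h(X_1)\mathbf 1_{\{X_2>0\}}\big]=\int h\Psi''=-\int h'\Psi'.
\]
Hence $\gamma\,\M_1(\mu_N,\nu_N)\ge\int|\Psi'|$. For $|x|\le\pi$, the Cauchy--Riemann equation $u_x=\tilde u_y$ gives
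\[
\Psi'(x)=-\int_0^\infty\big(\chi'(y)+\zeta_\delta'(y)\big)\tilde u(x,y)\,dy=-\tilde u(x,0)+O(1).
\]
Here we used that $\tilde u$ is bounded on $\{y\ge\pi\}$ by \eqref{phi}, and that $|\tilde u_y|\le C/\delta$. By \eqref{conj}, $\M_1(\mu_N,\nu_N)\ge cN/\gamma$ for $N$ large.

Since $\M_1$ is bounded by the diameter of the cube, $\gamma\to\infty$, and so $\W_1\to0$. The map $w\mapsto w\log(1/w)$ increases near $0$. For $N$ large we conclude that
\[
\W_1\log\frac1{\W_1}\le\frac{C\log\gamma}\gamma\le\frac{CN}\gamma\le C\,\M_1.
\]

When $d>2$, we use the field $\psi(x,y)\prod_{i\ge3}\chi(x_i)\operatorname{diag}(\alpha,\beta,\dots,\beta)$, which takes its values in $\mathcal A_\kappa$ for $\varepsilon$ small. The additional terms in $\tau$ contain a factor $\chi''(x_i)$. They are bounded in $L^1$, so Step 4 is unchanged. They integrate to zero against functions of $(x,y)$, so Step 5 is unchanged up to a constant factor.
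\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:order}]
Convex Lipschitz functions are $\kappa$-convex by Jensen's inequality, and they determine the convex order. When $d=1$, a variable equal to $\pm s$ with probability $\frac12$ is a $1$-step. A $\kappa$-convex function is then continuous and midpoint convex, hence convex.

Let $g=O(1+|x|^p)$ be $\kappa$-convex, with $\mu,\nu\in\Pc_p(\R^d)$. In case (a), $g(M_k)$ is a submartingale. For (b) and (c), note that $\kappa$-convexity is preserved by convolution with a non-negative, smooth and compactly supported kernel. By dominated convergence, we may thus suppose that $g$ is smooth, with derivatives of at most quadratic growth. For $a\in\mathcal A_\kappa$ and $Z\sim\mathcal N(0,a)$, each $sZ$ is a $\kappa$-step, so
\[
\tr\big(aD^2g(x)\big)=\lim_{s\to0}2s^{-2}\big(\E g(x+sZ)-g(x)\big)\ge0.
\]
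This settles (c). In case (b), It\^o's formula shows that $g(M_t)$ is a local submartingale. It is of class (D), because $|M_T|^p\le\E[|M_\infty|^p\,|\,\mathcal F_T]$ for every stopping time $T$. Hence $\E g(M_0)\le\E g(M_\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:breg}]
At $w\ne0$, the eigenvalues of the Hessian of $|\cdot|^\rho$ lie between $\rho(\rho-1)|w|^{\rho-2}$ and $\rho|w|^{\rho-2}$. The gradient is absolutely continuous along lines, so Taylor's formula with integral remainder applies. On the segment $[v,v+u]$ we have $|w|\le2(|v|\vee|u|)$, which gives the lower bound. If $|u|\le|v|/2$, then $|w|\ge|v|/2$ on this segment, which gives the upper bound with constant $2$. If $|u|>|v|/2$, the middle expression is at most $(3|u|)^\rho+2(2|u|)^{\rho-1}|u|\le13|u|^\rho\le26\,\omega_{|v|}(u)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
For $h:\R^d\to\R^d$ bounded and continuous, let $c_h(x,y)=|y-x|^\rho+\langle h(x),y-x\rangle$. The set $\Pi(\mu,\nu)$ is convex and weakly compact. The map $\pi\mapsto\int c_h\,d\pi$ is continuous on it, since the marginals are fixed in $\Pc_\rho(\R^d)$. By Sion's minimax theorem \cite{Si},
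\[
\M_\rho^\rho(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\sup_h\int c_h\,d\pi=\sup_h\inf_{\pi\in\Pi(\mu,\nu)}\int c_h\,d\pi.
\]
The cost $c_h$ is continuous and bounded from below. By Kantorovich duality \cite[Theorem 5.10]{Vi}, the last infimum is the supremum of $\int\varphi\,d\mu-\int\psi\,d\nu$ over bounded continuous functions such that $\varphi(x)-\psi(y)\le c_h(x,y)$.

Take such functions and a dense sequence $(x_i)$ in $\R^d$. The functions $f_n=\max_{i\le n}\big(\varphi(x_i)-c_h(x_i,\cdot)\big)$ increase to a limit which lies between $\varphi$ and $\psi$. By monotone convergence,
\[
\lim_n\int f_n\,d(\mu-\nu)\ge\int\varphi\,d\mu-\int\psi\,d\nu.
\]
Each $f_n$ is a uniform limit of elements of $\mathcal F_\rho$, obtained by letting $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
We take $x=0$, write $B_r$ for the closed ball of radius $r$, and set $Q[u]=\langle Qu,u\rangle$. For $y\ne0$, the cap $\{\theta:|\theta|=1,\ \langle\theta,y\rangle\ge|y|/2\}$ has positive measure on the sphere. By rotation invariance, there is $c_0>0$, depending only on $d$, such that the integral of $Q[\theta]$ over this cap, for the uniform probability on the sphere, is at least $c_0\tr Q$ for all positive semi-definite $Q$. By Fubini's theorem, some unit vector $\theta$ satisfies
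\[
\int_ED^2g(y)[\theta]\,dy\ge c_0\int_{B_r}\Delta g(y)\,dy,\qquad\text{where }E=\{y\in B_r:\langle\theta,y\rangle\ge|y|/2\}.
\]
Let $\epsilon_0=\frac14\wedge\frac{\sqrt{c_0}}2$, $0<a\le r/4$ and $|s|\le\epsilon_0a$. For $y\in E$ and $\lambda\in[0,1]$,
\[
|y-\lambda a\theta|^2\le|y|^2-\lambda a|y|+\lambda^2a^2\le r^2-\tfrac34\lambda ar\le(r+\lambda s)^2.
\]
So the density of $Y_\lambda=\lambda a\theta+(r+\lambda s)U$ is at least $2^{-d}/|B_r|$ on $E$. By Taylor's formula,
\[
P_g(a\theta,s)=\int_0^1(1-\lambda)\,\E\big[D^2g(Y_\lambda)[a\theta+sU]\big]\,d\lambda.
\]
The integrand is non-negative, and it is also at least $\frac{a^2}2D^2g(Y_\lambda)[\theta]-s^2\Delta g(Y_\lambda)$. Keeping only the event $\{Y_\lambda\in E\}$, we obtain
\[
P_g(a\theta,s)\ge\frac{2^{-d-1}}{|B_r|}\int_E\Big(\frac{a^2}2D^2g[\theta]-s^2\Delta g\Big)\,dy\ge2^{-d-3}c_0\,a^2\,\E\Delta g(rU).\qedhere
\]
\end{proof}

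\end{document}
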